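\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{openproblem}[definition]{Open Problem}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Free}{\mathfrak{F}}

\begin{document}

\title[The finite basis problem for multilinear operations]
{The finite basis problem for multilinear operations on associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in characteristic 0 the polynomial identities of a multilinear operation on associative
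algebras need not have a finite basis.
There is no finite basis for the $n$-commutator (the standard polynomial, or quantum Nambu bracket) of any
even degree $n \ge 4$; for $n = 4$ this is the alternating part of the Jordan tetrad.
The same holds for all but at most two members of each of the Lie, Jordan and anti-Jordan families of
trilinear operations, and for the matrix algebra $M_k(\F)$, $k \ge 3$, under the operation $[a,b]c$.
At the other extreme, we construct operations whose only identities are the consequences of their symmetries.
We use them to prove that no algorithm can decide whether the identities of a given pair of
multilinear operations have a finite basis.
The proofs use superalgebras, transcendence degree, and angles between subspaces of tensors;
they involve no machine computation.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the polynomial identities which a multilinear operation satisfies in all associative
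algebras, and asks whether finitely many of them imply the rest.
The answer is negative for several familiar operations, and in general the question is undecidable.

\subsection{Motivation}

Many varieties of nonassociative algebras arise by choosing a multilinear associative polynomial of degree $n$,
regarding it as an $n$-ary operation, and taking its identities of low degree as axioms.
For $n = 2$ the commutator $[a,b] = ab - ba$ leads to Lie algebras, and the Poincar\'e--Birkhoff--Witt theorem
shows that no identities have been missed.
The product $a \circ b = ab + ba$ leads to Jordan algebras, but here Glennie \cite{Glennie} found further
identities in degrees 8 and 9.

For $n = 3$, Bremner and Peresi \cite{BP2007} classified the operations up to equivalence and studied their
identities in degree 5; see also \cite{Elgendy}.
The classical triple products belong to one-parameter families, called the Lie, Jordan and anti-Jordan families.
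The ternary commutator has new identities in degree 7 and again in degree 11 \cite{BP2012}.

For $n = 4$, Bremner and Madariaga \cite{BM} computed the identities of degrees 4 and 7 for the tetrad
$\{a,b,c,d\} = abcd + dcba$ and the anti-tetrad $[a,b,c,d] = abcd - dcba$.
They then found that both operations have special identities in degree 10.
The alternating sum of the tetrad is $2s_4$, where
  \[
  s_n(a_1,\dots,a_n) = \sum_{\sigma \in S_n} \epsilon(\sigma) \, a_{\sigma(1)} \cdots a_{\sigma(n)}
  \]
is the $n$-commutator and $\epsilon$ is the sign.
The problem of finding the identities of $s_n$ goes back to Kurosh \cite{Kurosh} (see \cite{Dzh}),
and $s_n$ is also the operator bracket of Nambu mechanics \cite{Nambu}.
For even $n$ it satisfies the generalized Jacobi identity in degree $2n-1$, which defines the generalized
Lie algebras studied in \cite{AI,Bremner,HW}.

A computation in one degree gives no information about later degrees, so all of this work raises the same
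question: does the supply of new identities eventually run out?
Kemer's finite basis theorem \cite{Kemer} does not apply, since consequences may only be formed with the
given operation.
Nonassociative algebras of characteristic 0 without a finite basis of identities have been constructed
in \cite{Kislitsin,MP}.
Closest to our setting, Sartayev and Ydyrys \cite{SY} found infinitely many independent special identities for
two operations defined by an associative product together with an additional linear operator.
We know of no earlier example defined by the associative product alone.

\begin{definition}
An \textbf{operation} of arity $n \ge 2$ is a multilinear associative polynomial $\omega \in \F S_n$.
For an associative algebra $A$, we write $A^\omega$ for the vector space $A$ with the operation $\omega$,
and $\Var(\omega)$ for the variety generated by all the $A^\omega$.
The \textbf{identities} of $\omega$ are those of $\Var(\omega)$, and $\omega$ is \textbf{finitely based} if they
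all follow from finitely many of them.
A \textbf{symmetry} is a multilinear identity in which each term contains a single operation symbol.
The same terms apply to a finite set of operations.
\end{definition}

Two sets of operations are equivalent if they generate the same left ideal of $\F S_n$ for each $n$.
Each set can then be expressed in terms of the other, so one is finitely based if and only if the other is.

\subsection{Outline}

In \S\ref{sectionmethods} we set up the tools: superalgebras, and commutative polynomials which record
expansions in one repeated variable.
In \S\ref{sectioncriterion} we prove a general criterion for the absence of a finite basis.
In \S\ref{sectionexamples} we apply it.
For even $n \ge 4$ the identities of $s_n$ have no finite basis, and not even a basis in finitely many
variables (Theorem \ref{commutator}).
Each of the three trilinear families has at most two finitely based members (Theorem \ref{trilinear}).
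In \S\ref{sectionfree} we construct, in every arity $n \ge 150$, an operation such that every algebra with the
same symmetries embeds in an associative algebra (Theorem \ref{pbw}).
In \S\ref{sectionundecidable} we deduce that the finite basis problem for pairs of operations is undecidable
(Theorem \ref{undecidable}).
Our method does not settle the case of $s_n$ for odd $n$.

\subsection{Conventions}

The base field $\F$ has characteristic 0, so every variety is defined by multilinear identities.
We write $\Gr$ for the unital Grassmann algebra on countably many generators, and $T_3(A)$ for the upper triangular
$3 \times 3$ matrices over $A$.
Monomials in an $n$-ary operation are identified with planar rooted trees.

\section{Superalgebras and symbols for polynomial identities} \label{sectionmethods}

In this section and the next, $\omega$ is a fixed operation of arity $n$.

\subsection{Superalgebras}

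We write $|u| \in \{0,1\}$ for the parity of a homogeneous element of a $\mathbb{Z}_2$-graded algebra.
Multilinear polynomials, associative or $n$-ary, are evaluated on homogeneous elements by the sign rule:
each monomial is multiplied by the sign of the permutation it induces on the odd arguments.
In this way an associative superalgebra $A$ gives an $n$-ary superalgebra $A^\omega$.

As in \cite{Kemer}, the Grassmann envelope of a superalgebra $W$ is
$\Gr(W) = (W_0 \otimes \Gr_0) \oplus (W_1 \otimes \Gr_1)$, with products taken in the two factors separately.
For multilinear $f$ we have
  \[
  f( w_1 \otimes g_1, \dots, w_d \otimes g_d ) = f( w_1, \dots, w_d ) \otimes g_1 \cdots g_d.
  \]
Thus $W$ satisfies $f$ if and only if $\Gr(W)$ does, and $\Gr(A^\omega) = \Gr(A)^\omega$.

Let $\Free$ be the absolutely free $n$-ary superalgebra on countably many even and odd variables, with operation
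$\langle -, \dots, - \rangle$.
The \textbf{expansion} of an element of $\Free$ is its image in the free associative superalgebra when
$\langle -, \dots, - \rangle$ is replaced by $\omega$.
For a variety $\V$ of $n$-ary algebras, let $I(\V)$ be the smallest graded ideal of $\Free$ whose quotient
satisfies the multilinear identities of $\V$.

\begin{lemma} \label{super}
Let $\V \subseteq \Var(\omega)$ be defined by a set $\Sigma$ of multilinear identities.
\begin{enumerate}
\item[(a)]
$I(\V)$ is spanned by the elements $C( f(u_1,\dots,u_d) )$, where $f \in \Sigma$, the $u_i$ are monomials,
and $C(v)$ is a monomial in which the variable $v$ occurs once.
\item[(b)]
If $A$ is an associative superalgebra with $\Gr(A)^\omega \in \V$, then the expansions of the elements of $I(\V)$
vanish under all parity preserving substitutions from $A$.
\item[(c)]
Every element of $\Free$ with expansion 0 lies in $I(\V)$.
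\end{enumerate}
\end{lemma}

\begin{proof}
A superalgebra $W$ satisfies $\Sigma$ if and only if $\Gr(W) \in \V$; this gives (a) and (b).
For (c), let $p$ be multihomogeneous with expansion 0.
We can obtain $p$ from a multilinear polynomial $f$ by substituting variables, with repetitions.
By averaging, we may assume that $f$ is symmetric in the arguments which receive the same even variable,
and alternating in those which receive the same odd variable.
The ordinary expansion of $f$ has the same property, and the substitution is injective on multilinear
associative polynomials with this property.
Hence $f$ is an identity of $\omega$, and so of $\V$.
\end{proof}

\subsection{Symbols}

We fix a homogeneous variable $x$, and record its powers by commuting indeterminates, as in
Formanek's construction of central polynomials \cite{Formanek}.

\begin{definition}
Let $p(v_1,\dots,v_k) \in \Free$ be multilinear in the homogeneous variables $v_1, \dots, v_k$ and involve no
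other variable except $x$.
The \textbf{symbol} of $p$ for the order $v_1, \dots, v_k$ is the polynomial $\widehat{p} \in \F[t_0,\dots,t_k]$
in which the coefficient of $t_0^{i_0} \cdots t_k^{i_k}$ is the coefficient of
$x^{i_0} v_1 x^{i_1} \cdots v_k x^{i_k}$ in the expansion of $p$.
For $k = 1$ we also write $L, R$ for $t_0, t_1$.
\end{definition}

The expansion of $p$ is 0 if and only if its symbols for all $k!$ orders are 0.
Symbols multiply under substitution.
If a variable of $p$ is replaced by an element $q(v_j,\dots,v_l)$ of the same parity, then the symbol of
$p( v_1, \dots, v_{j-1}, q, v_{l+1}, \dots, v_k )$ is
  \begin{equation}
  \label{product}
  \widehat{p}( t_0, \dots, t_{j-1}, t_l, \dots, t_k ) \; \widehat{q}( t_{j-1}, \dots, t_l ).
  \end{equation}
Its symbol is 0 for every order in which the variables of $q$ are not consecutive.

\subsection{Operations with a single multiplication operator}

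We consider three types of operation.
In each case we fix the parity of $x$, and define monomials $B(v)$, $\Gamma(v)$ and a polynomial $\gamma(L,R)$.

\smallskip
\noindent
$\bullet$ Even type.
Here $x$ and $v$ are even, $\omega(x,\dots,x) = 0$, and the $n$ elements $\omega(x,\dots,x,v,x,\dots,x)$
span a space of dimension 1.
We let $B(v) = \Gamma(v)$ be one of the monomials $\langle x,\dots,v,\dots,x \rangle$ with nonzero expansion,
and let $\gamma$ be its symbol.

\smallskip
\noindent
$\bullet$ Odd type.
Here $n$, $x$ and $v$ are odd; the conditions and definitions are otherwise the same.
For these first two types we only use variables with the parity of $x$, and then every monomial has this parity.

\smallskip
\noindent
$\bullet$ Standard type.
Here $n$ is even, $\omega = s_n$, and $x$ is odd.
For $v$ of either parity, we set $B(v) = \langle x, \dots, x, v \rangle$ and $\Gamma(v) = B(B(v))$.
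In the expansion of $B(v)$, permuting the copies of $x$ produces no sign, and moving $v$ past $x$ produces
the sign $-(-1)^{|v|}$.
So the symbol of $B(v)$ is $\beta_{|v|}$ and the symbol of $\Gamma(v)$ is $\gamma = \beta_0 \beta_1$, where
  \begin{equation}
  \label{betas}
  \beta_0 = (n-1)! \, \frac{L^n - R^n}{L + R},
  \qquad
  \beta_1 = (n-1)! \, \frac{L^n - R^n}{L - R}.
  \end{equation}

In all three cases $\Gamma$ preserves parity, and $\gamma$ is a nonzero homogeneous polynomial with
$\gamma(1,1) = 0$; for the first two types, set $v = x$.
We write $z = \langle x, \dots, x \rangle$.

\begin{lemma} \label{unary}
Let $\omega$ be of one of the three types.
\begin{enumerate}
\item[(a)]
The only monomials in $x$ with nonzero expansion are $x$ and, for the standard type, $z$.
\item[(b)]
If a monomial $u(v)$ in $x$ and $v$ is linear in $v$ and has $k$ operation symbols, then its expansion is a
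scalar multiple of that of $B^k(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the even and odd types this follows from the definitions and \eqref{product}.
For the standard type, $z$ is even with expansion $n! \, x^n$.
Any product with two arguments equal to $z$ has expansion 0, and so has $B(z)$ because $\beta_0(1,1) = 0$.
This gives (a) by induction on the degree.

For (b) it remains to show that the symbol of $\langle z, x, \dots, x, v \rangle$ is a multiple of $\gamma$.
Consider the terms in which $i$ of the $n-2$ arguments $x$ precede $v$.
Moving $z$ past any other argument changes the sign, so these terms cancel if $i$ is odd.
If $i$ is even they reduce to the terms with $z$ first, which have sign $+$, and those with $z$ last,
which have sign $-$.
The symbol is therefore
  \[
  n! \, (n-2)! \, ( L^n - R^n ) \sum_{i \text{ even}} L^i R^{n-2-i}
  =
  n! \, (n-2)! \, \frac{ ( L^n - R^n )^2 }{ L^2 - R^2 }. \qedhere
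  \]
\end{proof}

\begin{definition}
A polynomial in $L, R$ is \textbf{additive} if it has the form $c ( L^k - R^k )^m$ with $c \in \F$ and $k, m \ge 1$.
\end{definition}

\begin{lemma} \label{triangle}
Let $\gamma(L,R)$ be homogeneous with $\gamma(1,1) = 0$.
If $\gamma$ is not additive, then $\gamma(t_0,t_1)$, $\gamma(t_1,t_2)$, $\gamma(t_0,t_2)$ are algebraically
independent over $\F$.
\end{lemma}

\begin{proof}
We have $\gamma \ne 0$ and $\gamma(1,1) = 0$, so the partial derivatives $\gamma_L$ and $\gamma_R$ are nonzero.
Define a rational function $\rho$ by $\rho(L/R) = -\gamma_L / \gamma_R$.
If the three polynomials are dependent, then their Jacobian determinant vanishes:
  \[
  \gamma_L(t_0,t_1) \, \gamma_L(t_1,t_2) \, \gamma_R(t_0,t_2)
  +
  \gamma_R(t_0,t_1) \, \gamma_R(t_1,t_2) \, \gamma_L(t_0,t_2) = 0.
  \]
This says that $\rho(u) \rho(v) = \rho(uv)$, and hence $\rho(u) = u^{k-1}$ for some $k \in \mathbb{Z}$.
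Let $d = \deg \gamma$ and $\phi(u) = \gamma(u,1)$.
Euler's formula gives $\gamma_R(u,1) = d \phi - u \phi'$, so
  \[
  ( u^k - 1 ) \, \phi' = d \, u^{k-1} \phi.
  \]
Thus $k \ne 0$, and $m = d/k$ is the order of vanishing of $\phi$ at $u = 1$, a positive integer.
Therefore $k > 0$ and $\phi = c ( u^k - 1 )^m$, so $\gamma$ is additive.
\end{proof}

\section{New identities in infinitely many degrees} \label{sectioncriterion}

In this section we study identities in $x$ and three further variables.
A binary tree with three leaves has four outer edges and one inner edge, and a power of $\Gamma$ may be placed
on each of them.
The symbols of these monomials involve only four indeterminates, which forces many identities.
Consequences of a given identity change the powers on the outer edges, but when $\gamma$ is not additive
they cannot raise the power on the inner edge.

\begin{theorem} \label{criterion}
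Let $\omega$ be of even, odd or standard type, and assume that $\gamma$ is not additive.
Set $T = T_3(\F)$ for the even type and $T = T_3(\Gr)$ otherwise.
Then no variety $\V$ with $T^\omega \in \V \subseteq \Var(\omega)$ is finitely based.
For the odd and standard types, no such variety can be defined by identities in finitely many variables.
\end{theorem}

\begin{proof}
Let $y_1, y_2, y_3$ be variables with the parity of $x$.
Let $M \subset \Free$ be the span of the monomials in $x, y_1, y_2, y_3$ which contain each $y_i$ exactly once.

\smallskip
\noindent
\emph{Step 1: If $r \in I(\V)$ involves $x$ and at most two other variables, and is multilinear in the latter,
then $r$ has expansion 0.}

We may assume that $r$ is homogeneous in $x$.
For the even type let $A = T_3(\F)$ be purely even, and set $c = 1$.
Otherwise let $A = T_3(\F[c])$, where $c$ is odd and $c^2 = 1$.
Then $\Gr(A)$ is $T_3(\Gr_0)$ or $T_3(\Gr)$ respectively, so $\Gr(A)^\omega \in \V$.
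For $t_0, t_1, t_2 \in \F$, the substitution
  \[
  x = \mathrm{diag}(t_0,t_1,t_2) \, c,
  \qquad
  v_1 = E_{12} \, c^{|v_1|},
  \qquad
  v_2 = E_{23} \, c^{|v_2|}
  \]
sends $r(v_1,v_2)$ to $\widehat{r}(t_0,t_1,t_2) E_{13}$ times a power of $c$.
By Lemma \ref{super}(b) we have $\widehat{r} = 0$.
The same argument applies to the other order, and to fewer variables.

\smallskip
\noindent
\emph{Step 2: A linear map $\Theta$ on $M$.}

Let $\Omega$ be an algebraic closure of the rational function field $\F(b_0,\dots,b_4)$.
By Lemma \ref{triangle}, $\F(t_0,t_1,t_2)$ is algebraic over the purely transcendental subfield generated by the
three polynomials $\gamma(t_i,t_j)$, $i < j$.
Every embedding of this subfield in $\Omega$ therefore extends.
So there are triples $\xi, \eta \in \Omega^3$, each algebraically independent over $\F$, with
  \begin{alignat*}{3}
  \gamma(\xi_0,\xi_1) &= b_1, &\qquad \gamma(\xi_1,\xi_2) &= b_2, &\qquad \gamma(\xi_0,\xi_2) &= b_0,
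  \\
  \gamma(\eta_0,\eta_1) &= b_0, & \gamma(\eta_1,\eta_2) &= b_3, & \gamma(\eta_0,\eta_2) &= b_4.
  \end{alignat*}
Set $\kappa = \beta_0(\eta_0,\eta_1) / \beta_0(\xi_0,\xi_2)$ for the standard type, and $\kappa = 1$ otherwise.

Call a monomial $\mu \in M$ split if it has a submonomial $h(y_1,y_2)$ which contains $y_1$ and $y_2$ but not $y_3$.
In this case $\mu = g( h, y_3 )$ for a monomial $g(w,y_3)$ with $|w| = |h|$, and we define
  \[
  \Theta(\mu) = \kappa^{|h|} \; \widehat{h}(\xi) \; \widehat{g}(\eta).
  \]
If $\mu$ is not split we set $\Theta(\mu) = 0$.
We must check that the choice of $h$ does not matter.
Two choices are nested, say $h$ and $u(h)$, and by \eqref{product} we need
  \[
  \kappa^{|u(h)|} \, \widehat{u}(\xi_0,\xi_2) = \kappa^{|h|} \, \widehat{u}(\eta_0,\eta_1).
  \]
By Lemma \ref{unary}(b) it suffices to take $u = B$.
For the even and odd types both sides are $b_0$.
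For the standard type with $h$ even, this is the definition of $\kappa$.
With $h$ odd it reads $\beta_1(\xi_0,\xi_2) = \kappa \beta_1(\eta_0,\eta_1)$, which holds since
$\gamma(\xi_0,\xi_2) = \gamma(\eta_0,\eta_1)$.

We thus obtain an $\F$-linear map $\Theta\colon M \to \Omega$.
By \eqref{product}, replacing $y_i$ by $\Gamma(y_i)$ multiplies the value of $\Theta$ by $b_i$ for $i = 1,2,3$,
and $\Theta( \Gamma(\mu) ) = b_4 \Theta(\mu)$.

\smallskip
\noindent
\emph{Step 3: Let $r(v_1,\dots,v_k)$, with $0 \le k \le 2$, be homogeneous in $x$ and multilinear in the $v_i$,
with expansion 0.
Let $C$ and $u_1, \dots, u_k$ be monomials such that $|u_i| = |v_i|$ and $p = C( r(u_1,\dots,u_k) ) \in M$.
Then $\Theta(p) = 0$.}

The terms of $p$ are $C( m(u_1,\dots,u_k) )$, where $m$ runs over the monomials of $r$.
Suppose first that $y_1$ and $y_2$ lie in two different $u_i$.
If $y_3$ also lies in one of the $u_i$, then no term is split.
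If not, we take $h = m(u_1,u_2)$ in every term.
Then $g$ and $|h|$ do not depend on $m$, and the resulting linear combination of the symbols $\widehat{h}$ is 0
because $r$ has expansion 0.

In every other case, the smallest submonomial $h$ containing $y_1$ and $y_2$ has its root at a vertex of $C$ or of
some $u_i$, and this vertex does not depend on $m$.
So either no term is split, or all terms are split at this vertex.
In the latter case $m$ lies entirely in $h$ or entirely in $g$.
The other factor is the same in all terms, and again the sum is 0.

\smallskip
\noindent
\emph{Step 4: If the theorem fails for $\V$, then $\Theta( I(\V) \cap M )$ spans a finite dimensional vector
space over $\mathbb{K} = \F(b_1,b_2,b_3,b_4)$.}

Let $\Sigma$ be a set of multilinear identities defining $\V$.
By Lemma \ref{super}(a), $I(\V) \cap M$ is spanned by elements $p = C( f(u_1,\dots,u_d) )$ with $f \in \Sigma$.
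If at most two of the $u_i$ contain any of $y_1, y_2, y_3$, then replacing these $u_i$ by new variables in
$f(u_1,\dots,u_d)$ gives an element $r$ as in Step 1.
Hence $\Theta(p) = 0$ by Step 3.

Otherwise, three of the $u_i$ contain one $y_j$ each, and $C$ contains none.
By Lemma \ref{unary} and Step 3 we may assume, up to a scalar factor in $\Theta(p)$, that
\begin{itemize}
\item
these three arguments are $B^{k_j}(y_j)$ for $j = 1,2,3$, and $C = B^{k_4}$;
\item
every other argument is $x$ or, for the standard type, $z$.
\end{itemize}
By the last sentence of Step 2, up to a factor in $\mathbb{K}$ we may also assume that every $k_j \le 1$.
There are now only finitely many possibilities for each $f$.
Multilinear polynomials of bounded degree form a finite dimensional space, so it suffices to bound the degrees of
those $f \in \Sigma$ for which some $\Theta(p) \ne 0$.
If $\Sigma$ is finite there is nothing more to prove.

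Suppose that $x$ is odd and that $\V$ is defined by identities in $N$ variables.
By linearization we may assume that the arguments of each $f \in \Sigma$ fall into at most $N$ sets, in each of which
$f$ is symmetric.
Since $x$ is odd, $p \ne 0$ implies that at most $N$ arguments equal $x$.
For the odd type this gives $d \le N + 3$.
For the standard type we have $n \ge 4$, since $\gamma$ is additive for $n = 2$.
If $\Theta(p) \ne 0$, then in some monomial of $f$ no operation symbol receives two of the arguments $z$.
If this monomial has $\ell$ operation symbols, then at most $\ell$ of its $d = \ell(n-1) + 1$ arguments equal $z$.
Hence $\ell(n-2) + 1 \le N + 3$, and $d$ is bounded.

\smallskip
\noindent
\emph{Step 5: The span of $\Theta( I(\V) \cap M )$ over $\mathbb{K}$ is infinite dimensional.}

Let $v_1, v_2$ have the parity of $x$, and replace one $x$ in $B(v_2)$ by $v_1$.
The result has nonzero expansion, as we see by setting $v_1 = x$.
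Interchanging $v_1$ and $v_2$ if necessary, and applying $B$ once more for the standard type, we obtain a monomial
$h(v_1,v_2)$ with the parity of $x$ and $\widehat{h} \ne 0$.
Define a linear map $\Psi\colon \F[b_0,\dots,b_4] \to M$ by
  \[
  \Psi\big( b_0^{k_0} \cdots b_4^{k_4} \big)
  =
  \Gamma^{k_4} \, h\big( \, \Gamma^{k_0} \, h( \Gamma^{k_1} y_1, \Gamma^{k_2} y_2 ), \; \Gamma^{k_3} y_3 \, \big).
  \]
Then $\Theta( \Psi(P) ) = P \, \Theta( \Psi(1) )$ for every polynomial $P$, and
$\Theta( \Psi(1) ) = \kappa^{|h|} \widehat{h}(\xi) \widehat{h}(\eta) \ne 0$.

By \eqref{product}, the symbol of $\Psi(P)$ for the order $y_1, y_2, y_3$ is that of $\Psi(1)$ multiplied by
  \[
  P\big( \gamma(t_0,t_2), \, \gamma(t_0,t_1), \, \gamma(t_1,t_2), \, \gamma(t_2,t_3), \, \gamma(t_0,t_3) \big).
  \]
Five polynomials in four indeterminates are algebraically dependent, so this vanishes for all multiples $P$ of
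some nonzero polynomial.
The same argument applies to each of the four orders in which $y_1$ and $y_2$ are adjacent, and the symbols for
the other two orders are 0.
Let $\Phi$ be the product of the four polynomials so obtained.
For all $j \ge 0$ the element $\Psi( b_0^j \Phi )$ has expansion 0, and so lies in $I(\V)$ by Lemma \ref{super}(c).
The images $b_0^j \, \Phi \, \Theta( \Psi(1) )$ of these elements are linearly independent over $\mathbb{K}$.
Together with Step 4, this completes the proof.
\end{proof}

\section{The $n$-commutator; trilinear and quadrilinear operations} \label{sectionexamples}

In this section we compute $\gamma$ for some specific operations.

\begin{theorem} \label{commutator}
Let $n \ge 4$ be even.
The identities of the $n$-commutator $s_n$ have no finite basis.
For no $N$ do they follow from the identities of $s_n$ in $N$ variables.
\end{theorem}

\begin{proof}
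By \eqref{betas}, $\gamma(u,1)$ is a scalar multiple of $( u^n - 1 )^2 / ( u^2 - 1 )$.
It has simple roots $\pm 1$ and, since $n \ge 4$, also double roots.
Hence $\gamma$ is not additive, and Theorem \ref{criterion} applies with $\V = \Var(s_n)$.
\end{proof}

Thus no finite list of further identities can give generalized Lie algebras an embedding theorem like that for
Lie algebras.
More precisely:

\begin{corollary}
For even $n \ge 4$ and every $N$, there is a finite dimensional nilpotent $n$-ary algebra which satisfies all
identities of $s_n$ in $N$ variables, but is not a homomorphic image of a subalgebra of any $A^{s_n}$.
\end{corollary}

\begin{proof}
Some multilinear identity of $s_n$, of degree $d$ say, fails in the variety defined by the identities in $N$ variables.
Take the free algebra of rank $d$ in this variety, modulo its components of degree greater than $d$.
\end{proof}

\begin{theorem} \label{skew}
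Let $\omega$ be skew-symmetric in its first two arguments, and write
$\omega(y,x,\dots,x) = \sum_i c_i \, x^i y x^{n-1-i}$.
If $\sum_i c_i L^i R^{n-1-i}$ is not additive, then $\omega$ is not finitely based.
Moreover, $A^\omega$ has no finite basis of identities for any associative algebra $A$ containing $T_3(\F)$,
in particular for $A = M_k(\F)$ with $k \ge 3$.
\end{theorem}

\begin{proof}
The operation vanishes when its first two arguments are $x$, and the zero polynomial is additive.
So $\omega$ is of even type, with the given polynomial as $\gamma$.
Apply Theorem \ref{criterion} to $\Var(\omega)$ and to the variety generated by $A^\omega$.
\end{proof}

\begin{remark}
Theorem \ref{skew} applies to each of the following operations:
  \[
  \begin{array}{l|l}
  \omega & \gamma \\ \hline
  {[a,b]c} & (R-L)R \\
  {[[a,b],c]d} & (R-L)^2 R \\
  \{a,b,c,d\} - \{b,a,c,d\} & (R-L)^2 (R+L) \\
  {[a,b,c,d] - [b,a,c,d]} & (R-L)(R^2+L^2)
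  \end{array}
  \]
By contrast, $M_k(\F)$ has a finite basis of identities both as an associative algebra \cite{Kemer} and as a
Lie algebra \cite{Iltyakov}.
The tetrad and anti-tetrad themselves are not of any of our three types.
\end{remark}

The Lie, Jordan and anti-Jordan families of \cite{BP2007} consist of the trilinear operations whose left ideals
are isomorphic to $[21]$, to $[3] \oplus [21]$, and to $[21] \oplus [1^3]$ respectively.
Up to equivalence, each family is a projective line.

\begin{theorem} \label{trilinear}
Up to equivalence, at most two operations in each of the Lie, Jordan and anti-Jordan families are finitely based.
In particular, if $p, q \in \F$ and $p \ne \pm q$, then neither of the following operations is finitely based:
  \[
  p \, [a,b] \, c + q \, c \, [a,b],
  \qquad\qquad
  p \, (a \circ b) \, c + q \, c \, (a \circ b).
  \]
\end{theorem}

\begin{proof}
Every copy of $[21]$ in $\F S_3$ contains a nonzero element which is skew-symmetric in $a, b$.
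It is therefore generated by
  \begin{equation}
  \label{lambda}
  \lambda_{p,q}(a,b,c) = p \, [a,b] \, c + q \, c \, [a,b] - \tfrac13 (p+q) \, s_3(a,b,c)
  \end{equation}
for a unique point $(p : q)$ of the projective line.
The Lie family consists of the $\lambda_{p,q}$, and the anti-Jordan family of the $\lambda_{p,q} + s_3$.
In both cases, and for the first operation in the statement, $\gamma = (R-L)(pR+qL)$.
This is additive only if $p = \pm q$, and otherwise Theorem \ref{skew} applies.

The automorphism $\sigma \mapsto \epsilon(\sigma) \sigma$ of $\F S_3$ carries the anti-Jordan family onto the Jordan
family, and the first operation in the statement onto the second.
Evaluating the image of an operation on odd variables gives the same formula as evaluating the operation on even variables.
So the images are of odd type with the same $\gamma$, and Theorem \ref{criterion} applies.
\end{proof}

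\begin{remark}
The six operations left out by Theorem \ref{trilinear} include the Lie, anti-Lie, Jordan and anti-Jordan triple products.
The operations $[a,b]c$, $a[b,c]$, $(a \circ b)c$ and $a(b \circ c)$, which are among the 19 singled out
in \cite{BP2007} (see \cite[Table 1]{Elgendy}), are not finitely based.
\end{remark}

\begin{openproblem}
Is $s_n$ finitely based for any odd $n \ge 3$?
\end{openproblem}

\section{Operations whose identities follow from their symmetries} \label{sectionfree}

In this section we construct operations with as few identities as possible.
Let $h_m$ be the sum of the products of $m$ variables in all $m!$ orders.
For $m \ge 50$ and $0 \le k \le 4$ we set $n = 3m + k$ and
  \[
  \omega_{m,k} = s_m(a_1,\dots,a_m) \; h_m(b_1,\dots,b_m) \; c_1 \cdots c_k \; h_m(d_1,\dots,d_m).
  \]
For a vector space $V$, the values of $\omega_{m,k}$ on $V$ in the tensor algebra $T(V)$ span
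  \[
  E = \Lambda^m V \otimes S^m V \otimes V^{\otimes k} \otimes S^m V \subseteq V^{\otimes n},
  \]
where $\Lambda^m V$ and $S^m V$ denote the alternating and symmetric tensors.
Let $J = \bigoplus_d J_d$ be the ideal of $T(V)$ generated by $E$.
The next lemma says that $E$ is strongly free in the sense of Anick \cite{Anick1}.
We prove it by a spectral gap estimate of the kind used for quantum spin chains in \cite{FNW}.

\begin{lemma} \label{gap}
For all $d \ge n$ we have $( J_{d-1} \otimes V ) \cap ( V^{\otimes (d-n)} \otimes E ) = J_{d-n} \otimes E$.
\end{lemma}

\begin{proof}
We may assume that $V$ is finite dimensional.
All the subspaces are defined over $\mathbb{Q}$, so we may assume that $\F = \mathbb{R}$ and give $V$ an inner product.
For $0 \le i \le d-n$, let $P_i$ be the orthogonal projection of $V^{\otimes d}$ onto
$V^{\otimes i} \otimes E \otimes V^{\otimes (d-n-i)}$.
It is the product of one alternating and two symmetrizing projections on disjoint blocks of $m$ positions.
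Clearly $P_i$ and $P_{i+j}$ commute for $j \ge n$.
We claim that
  \begin{equation}
  \label{angles}
  P_i P_{i+j} = 0 \quad (2 \le j \le n-2),
  \qquad
  \| P_i P_{i+j} \| \le \tfrac15 \quad (j = 1, \, n-1).
  \end{equation}

We may take $i = 0$.
The symmetric blocks of $P_0$ are the intervals $[m+1,2m]$ and $[2m+k+1,n]$, and the alternating block of $P_j$ is
$[j+1,j+m]$.
The latter shares at least two positions with the first symmetric block if $2 \le j \le 2m-2$, and with the second
if $2m-1 \le j \le n-2$.
The transposition $\tau$ of two such positions satisfies $P_0 \tau = P_0$ and $\tau P_j = -P_j$, so $P_0 P_j = 0$.

For $j = 1$ or $n-1$, the alternating block shares exactly one position $o$ with a symmetric block.
Let $A$ and $S$ be the projections for these two blocks, so that $\| P_0 P_j \|^2 \le \| SA \|^2 = \| ASA \|$.
Let $a$ run over the alternating block, and $s$ over the $m-1$ positions other than $o$ in the symmetric block.
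The operator $A \, (a \, s) \, A$ does not depend on $a$.
Moreover $A \big( 1 - \sum_a (a \, s) \big) A$ is $m+1$ times the alternating projection on $m+1$ positions, and so is
positive semidefinite.
Hence $A \, (o \, s) \, A \le \frac1m A$.
The symmetrizing projection $S'$ on the positions $s$ commutes with $A$ and with $\sum_s (o \, s)$, and
$S = \frac1m \big( 1 + \sum_s (o \, s) \big) S'$.
Therefore
  \[
  0 \le ASA = \frac1m \, S' \Big( A + \sum_s A \, (o \, s) \, A \Big) S' \le \frac2m \le \frac1{25},
  \]
which proves \eqref{angles}.

Let $H = P_0 + \cdots + P_{d-n-1}$; its image is $J_{d-1} \otimes V$.
For orthogonal projections $P, Q$ we have $PQ + QP \ge 0$ if they commute.
In general $PQ + QP \ge -\|PQ\| (P+Q)$, because $| \langle Pv, Qv \rangle | \le \|PQ\| \, \|Pv\| \, \|Qv\|$.
By \eqref{angles}, each $P_i$ fails to commute with at most four others, and
$H^2 \ge H - \frac45 H = \frac15 H$.
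So every nonzero eigenvalue of $H$ is at least $\frac15$.

The right side in the lemma is contained in the left side.
Let $v$ lie in the left side and be orthogonal to the right side.
Then $v \in J_{d-n}^\perp \otimes E$, so $P_{d-n} v = v$ and $P_i v = 0$ for $i \le d - 2n$.
Since $v$ lies in the image of $H$, we obtain from \eqref{angles} that
  \[
  \tfrac15 \|v\|^2 \le \langle Hv, v \rangle = \sum_{i < d-n} \| P_i v \|^2 \le \tfrac2{25} \|v\|^2.
  \]
Hence $v = 0$.
\end{proof}

\begin{theorem} \label{pbw}
Let $\omega_1, \dots, \omega_r$ lie in the left ideal of $\F S_n$ generated by $\omega_{m,k}$.
Let $V$ be a vector space with $n$-linear operations $\mu_1, \dots, \mu_r$ which satisfy the symmetries of
$\omega_1, \dots, \omega_r$.
Then $V$ embeds in an associative algebra so that each $\mu_i$ is the restriction of $\omega_i$.
In particular, all identities of $\omega_1, \dots, \omega_r$ follow from their symmetries.
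\end{theorem}

\begin{proof}
The symmetries form the kernel of the module map $(\F S_n)^r \to \F S_n$ given by the $\omega_i$, and tensoring
with $V^{\otimes n}$ over $\F S_n$ is exact.
Hence $\omega_i(v_1,\dots,v_n) \mapsto \mu_i(v_1,\dots,v_n)$ is a well defined linear map on a subspace of $E$.
Extend it to $\mu\colon E \to V$.
Let $I$ be the ideal of $T(V)$ generated by the elements $\rho(e) = e - \mu(e)$ for $e \in E$.
We must show that $V \cap I = 0$.

Choose a graded complement $N$ of $J$ in $T(V)$.
By Lemma \ref{gap} we have $J_d = ( J_{d-1} \otimes V ) \oplus ( N_{d-n} \otimes E )$.
By induction on $d$, multiplication $N \otimes E \otimes T(V) \to J$ is bijective.

We claim that every product $u \rho(e) w$ lies in $N \rho(E) T(V)$, and use induction on the degree of $u$.
This is clear if $u \in N$.
If $u = u' e' u''$ with $e' \in E$, then
  \[
  u \rho(e) w = u' \rho(e') \cdot u'' \rho(e) w + u' \mu(e') u'' \cdot \rho(e) w,
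  \]
and both $u'$ and $u' \mu(e') u''$ have lower degree than $u$.
This proves the claim.

Thus a nonzero element of $I$ is the image of a nonzero tensor in $N \otimes E \otimes T(V)$ under
$u \otimes e \otimes w \mapsto u \rho(e) w$.
The component of highest degree of this tensor has nonzero product in $J$, and all other contributions have lower degree.
So the element has degree at least $n$, and does not lie in $V$.
\end{proof}

\begin{remark}
In the language of operads, $\omega_{m,k}$ generates a free suboperad of the associative operad.
\end{remark}

\begin{openproblem}
Find the least arity of a nonzero operation whose identities all follow from its symmetries.
\end{openproblem}

\section{Undecidability of the finite basis problem} \label{sectionundecidable}

In this section we turn the relations of any finitely generated graded subalgebra of
$\mathbb{A} = \F\langle X_1, X_2 \rangle$ into the identities of a finite set of operations.
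We then encode Post's correspondence problem in such a subalgebra.

\subsection{Operations from graded algebras}

Take $m = 50$ and $k = 4$, so that $n = 154$.
Define $\omega_1$ and $\omega_2$ by replacing the factor $c_1 c_2 c_3 c_4$ of $\omega_{m,k}$ by
$\lambda_{1,0}(c_1,c_2,c_3) \, y$ and $\lambda_{0,1}(c_1,c_2,c_3) \, y$ respectively, in the notation of \eqref{lambda}.
We write them as $\omega_i(\mathbf{a};y)$, where $\mathbf{a}$ lists the other $n-1$ arguments.

The symmetries of each $\lambda_{p,q}$ are generated by skew-symmetry in $a, b$ and the vanishing of the cyclic sum,
since these define the irreducible module $[21]$.
The left ideals generated by $\lambda_{1,0}$ and $\lambda_{0,1}$ are distinct, so their sum is direct.
For a vector space $W$, let $L_3(W)$ be the quotient of $W^{\otimes 3}$ by these two symmetries, and set
  \[
  D(W) = \Lambda^m W \otimes S^m W \otimes L_3(W) \otimes S^m W,
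  \]
regarded as a quotient of $W^{\otimes (n-1)}$.
The values of $\omega_1$ and $\omega_2$ span a subspace of $W^{\otimes n}$ isomorphic to $\F^2 \otimes D(W) \otimes W$.
So two operations on $W$ with the symmetries of $\omega_1, \omega_2$ amount to a linear map
$\F^2 \otimes D(W) \otimes W \to W$.

\begin{definition}
Let $C = \bigoplus_{d \ge 0} C_d$ be a graded associative algebra with $C_0 = \F$.
A \textbf{$C$-system} is a vector space $W$ with a unital left module structure over the algebra
  \[
  C[W] = \bigoplus_{d \ge 0} C_d \otimes D(W)^{\otimes d} \;\subseteq\; C \otimes T( D(W) ).
  \]
An element $f \in C_d$ defines on $W$ the operation
  \[
  \omega_f( \mathbf{a}_1, \dots, \mathbf{a}_d; y ) = ( f \otimes \mathbf{a}_1 \otimes \cdots \otimes \mathbf{a}_d ) \cdot y
  \]
of arity $d(n-1)+1$, where each list $\mathbf{a}_j$ stands for its image in $D(W)$.
\end{definition}

Suppose that $C$ has homogeneous generators $f_1, \dots, f_r$ of positive degree.
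Generators and relations for $C[W]$ are obtained from those for $C$ by tensoring each one of degree $d$ with
$D(W)^{\otimes d}$.
Hence the $C$-systems form a variety with operations $\omega_{f_1}, \dots, \omega_{f_r}$, defined by:
\begin{itemize}
\item
the symmetries which say that each list $\mathbf{a}_j$ enters only through $D(W)$;
\item
one identity for each homogeneous defining relation of $C$, in which a product of generators is replaced by the
composition of the corresponding operations in their last arguments.
\end{itemize}
An $\mathbb{A}$-system is an algebra with the symmetries of $\omega_1, \omega_2$.
In particular every associative algebra is an $\mathbb{A}$-system with $\omega_{X_i} = \omega_i$, and so every homogeneous
$f \in \mathbb{A}$ determines a multilinear associative polynomial $\omega_f$.

\begin{proposition} \label{transfer}
Let $f_1, \dots, f_r \in \mathbb{A}$ be homogeneous of positive degree, and let $C$ be the unital subalgebra which they generate.
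Then $\Var( \omega_{f_1}, \dots, \omega_{f_r} )$ is the variety of $C$-systems.
It is finitely based if and only if $C$ is finitely presented.
\end{proposition}

\begin{proof}
Let $V$ be a vector space of countably infinite dimension, placed in degree 1.
For any $C$ as in the definition, we define a graded vector space $W_C$ by
  \[
  W_C = C[ W_C ] \otimes V = \bigoplus_{d \ge 0} C_d \otimes D( W_C )^{\otimes d} \otimes V,
  \]
where the degree counts factors from $V$.
This is a valid recursion, since each homogeneous component on the right involves only components of $W_C$ of lower degree.
As a free $C[W_C]$-module, $W_C$ is a $C$-system.
By the same recursion, any linear map from $V$ to a $C$-system extends uniquely to a homomorphism.
So $W_C$ is the free $C$-system on $V$.

A graded homomorphism $\phi\colon C' \to C$ induces a map $W_{C'} \to W_C$.
By induction on the degree, this map is injective if $\phi$ is injective, and it is bijective in degrees $\le N$ if $\phi$ is.
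Conversely, if it is injective then so is $\phi$, as we see from the subspaces $C'_d \otimes D(V)^{\otimes d} \otimes V$.

Now let $C \subseteq \mathbb{A}$ be as in the statement.
Every associative algebra is a $C$-system.
On the other hand, $W_C$ embeds in $W_{\mathbb{A}}$, which embeds in an associative algebra by Theorem \ref{pbw}.
This proves the first assertion.

If $C$ is finitely presented, the identities listed above form a finite basis.
Conversely, suppose that the $C$-systems are defined by multilinear identities of degree $\le N$.
Let $C'$ have the same generators as $C$, subject only to the relations of degree $\le N$.
Then $W_{C'} \to W_C$ is bijective in degrees $\le N$, so every $C'$-system satisfies these identities and is a $C$-system.
Hence $W_{C'} \to W_C$ is an isomorphism, and $C' = C$.
\end{proof}

\subsection{Subalgebras from Post's correspondence problem}

An instance of this problem is a finite list of pairs $(u_i,v_i)$ of nonempty words in the digits 1 and 2.
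A solution of length $d \ge 1$ is a sequence $i_1, \dots, i_d$ with $u_{i_1} \cdots u_{i_d} = v_{i_1} \cdots v_{i_d}$.
No algorithm decides whether an instance has a solution \cite{Post}.

Related undecidability results for ideals and subalgebras of free algebras are due to Anick \cite{Anick2} and
Umirbaev \cite{Umirbaev}.
We need homogeneous generators and control of finite presentability, so we give a direct construction.
It combines Paterson's encoding of words by matrices \cite{Paterson} with the Feynman--Kitaev device of storing
a whole computation in one tensor subject to local conditions \cite{KSV}.

\begin{proposition} \label{post}
From an instance of Post's problem one can compute an integer $\ell$ and homogeneous elements
$f_1, \dots, f_r \in \mathbb{A}$ of degrees $\ell$ and $2\ell$, with integer coefficients, such that the subalgebra $C$
which they generate is free on $f_1, \dots, f_r$ if there is no solution, and is not finitely presented if there is a solution.
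\end{proposition}

\begin{proof}
Write $|u|$ for the length of a word and $[u]$ for its value in base 3; the value determines the word.
On $Z = \F^3$ define
  \[
  M_i(e,a,b) = \big( e, \; 3^{|u_i|} a + [u_i] e, \; 3^{|v_i|} b + [v_i] e \big),
  \qquad
  \delta(e,a,b) = a - b,
  \]
and let $\nu = (1,0,0)$.
Then $i_1, \dots, i_d$ is a solution if and only if $\delta( M_{i_d} \cdots M_{i_1} \nu ) = 0$.

Let $Y = \bigoplus_i ( \F l_i \oplus Z_i \oplus \F r_i )$, where $Z_i = \{ z_i \mid z \in Z \}$ is a copy of $Z$.
Consider the subspaces
  \begin{align*}
  Y' &= \mathrm{span} \{ \, l_i, \; (M_i \nu)_i \, \} \subseteq Y,
  \\
  Y'' &= \mathrm{span} \{ \, r_i, \; z_i \mid \delta(z) = 0 \, \} \subseteq Y,
  \\
  Q &= \mathrm{span} \{ \, l_i \otimes l_j, \;\; r_i \otimes r_j, \;\; z_i \otimes r_j + l_i \otimes (M_j z)_j \mid z \in Z \, \}
  \subseteq Y \otimes Y,
  \end{align*}
where $i, j$ run over all indices.
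For $d \ge 2$, let $K_d \subseteq Y^{\otimes d}$ be the intersection of $Y' \otimes Y^{\otimes(d-1)}$,
of $Y^{\otimes(d-1)} \otimes Y''$, and of all the spaces $Y^{\otimes p} \otimes Q \otimes Y^{\otimes(d-p-2)}$.

We claim that $K_d \ne 0$ if and only if there is a solution of length $d$.
All these spaces are graded by the sequence of indices, so we fix $i_1, \dots, i_d$ and omit the subscripts.
In a tensor of $K_d$ the first factor has type $l$ or $Z$, the last has type $Z$ or $r$, and adjacent factors have
types $ll$, $lZ$, $Zr$ or $rr$.
The tensor therefore has the form
  \[
  \sum_{p=1}^d l^{\otimes (p-1)} \otimes \psi_p \otimes r^{\otimes (d-p)}
  \qquad ( \psi_p \in Z ).
  \]
Such a tensor lies in $K_d$ exactly when $\psi_1 \in \F M_{i_1} \nu$, when $\psi_{p+1} = M_{i_{p+1}} \psi_p$ for all $p < d$,
and when $\delta(\psi_d) = 0$.
This proves the claim.

Take four copies $Y^0, Y^1, Y^2, Y^3$ of $Y$.
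The tensor algebra of their direct sum is graded by words in $0,1,2,3$, which we call patterns.
Let $C$ be the subalgebra generated by bases, with integer coefficients, of these six subspaces:
  \[
  Y' \subseteq Y^0,
  \qquad
  Y'' \subseteq Y^3,
  \qquad
  Q \subseteq Y^a \otimes Y^b \quad \text{for } ab = 01, \, 12, \, 21, \, 23.
  \]
Let $\widetilde{C}$ be the free algebra on these generators, with the same grading.
Its component of pattern $\theta$ has one direct summand for each factorization of $\theta$ into the words
$0, 3, 01, 12, 21, 23$.
Each summand maps injectively to $C$.

Every factorization has a cut before each 0 and after each 3.
So in pattern $\theta$ the map $\widetilde{C} \to C$ is the tensor product of the maps for the pieces obtained by making these cuts.
Suppose that a piece has two factorizations.
Where they first differ, one factor is a proper prefix of the other, so the factors are $0$ and $01$, at the start of the piece.
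The first factorization must continue with $12$, the second with $21$ or $23$, and so on.
Hence the piece is $\theta_j = 0 \, (12)^j \, 3$ for some $j \ge 1$, and it has exactly two factorizations:
  \[
  0 \cdot (12)^j \cdot 3 = 01 \cdot (21)^{j-1} \cdot 23.
  \]
The kernel in pattern $\theta_j$ is isomorphic to
$( Y' \otimes Q^{\otimes j} \otimes Y'' ) \cap Q^{\otimes (j+1)} = K_{2j+2}$.

If there is no solution, it follows that $\widetilde{C} \to C$ is injective.
If there is a solution, then by repeating it we obtain relations of pattern $\theta_j$ for infinitely many $j$.
None of them follows from relations of lower degree, because there are no relations whose pattern is a proper
subword of $\theta_j$.
So $C$ is not finitely presented.

Finally, we embed the tensor algebra in $\mathbb{A}$ by sending the basis vectors of $Y^0, \dots, Y^3$ to distinct words
of the same length $\ell$ in $X_1, X_2$.
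\end{proof}

\begin{theorem} \label{undecidable}
There is no algorithm which, given two multilinear associative polynomials with rational coefficients, decides whether
this pair of operations is finitely based.
Nor is there an algorithm which decides whether all identities of the pair follow from its symmetries.
\end{theorem}

\begin{proof}
Given an instance of Post's problem, compute $f_1, \dots, f_r$ as in Proposition \ref{post}, and then the operations
$\omega_{f_1}, \dots, \omega_{f_r}$.
By Proposition \ref{transfer}, their identities follow from their symmetries if there is no solution, and have no finite
basis if there is a solution.
These operations have only two arities.
The rational group algebra of a symmetric group is semisimple, so the operations of each arity generate a principal
left ideal, and a generator can be found by search.
The two generators form a pair equivalent to $\omega_{f_1}, \dots, \omega_{f_r}$.
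The identities which relate equivalent sets of operations are symmetries, so the same alternative holds for this pair.
Either algorithm would therefore decide Post's problem.
\end{proof}

\begin{corollary}
There is no computable function $\phi$ such that every pair of operations with rational coefficients which has an
identity not following from its symmetries has one of degree at most $\phi(N)$, where $N$ is the length of the
description of the pair.
\end{corollary}

\begin{proof}
In each degree, the existence of such an identity is decided by linear algebra.
A computable bound would therefore contradict Theorem \ref{undecidable}.
\end{proof}

\begin{remark}
Mayr and Ru\v{s}kuc \cite{MR} ask whether it is decidable if a finitely generated subring of a free ring is finitely presented.
Proposition \ref{post} with $\F = \mathbb{Q}$ shows that it is not.
The subring generated by $f_1, \dots, f_r$ is free if there is no solution, and otherwise its tensor product with
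$\mathbb{Q}$ is not finitely presented.
\end{remark}

\begin{openproblem}
Does Theorem \ref{undecidable} hold for a single multilinear operation?
\end{openproblem}

\end{document}
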